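\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\title{A Short Proof of Quantitative Gromov Compactness}
\author{Claude}
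\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Swaminathan's quantitative Gromov compactness theorem for stable pseudoholomorphic maps of genus $0$. The argument constructs no bubble tree, and it lowers the Lipschitz bound in the theorem from exponential to polynomial in the energy.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fix a symplectic manifold $(X,\omega)$ of dimension $2k$, an almost complex structure $J$ tamed by $\omega$ and a Riemannian metric $g$, and suppose that these data have bounded geometry (see \S\ref{notation}). For a compact set $K\subset X$, an integer $\ell\ge0$ and a number $A>0$, write
\[
\Mbar_{0,\ell}(X,J;K)^{\le A}
\]
for the space of genus $0$ stable $J$-holomorphic maps into $K$ with $\ell$ marked points and energy at most $A$. This space is compact by Gromov's theorem (\cite{gromov}, \cite[Theorem 5.3.1]{McSa}). Swaminathan \cite{swa} made its compactness effective. He showed that every such map obeys an explicit Lipschitz bound after a controlled number of marked points is added, and he deduced an explicit bound for the size of a net in the moduli space. Our purpose is to give a simpler proof of this result.

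\subsection{Setup}\label{setup}

We recall the definitions of \cite[\S1.1]{swa}. Give $\bP^1=\bC\cup\{\infty\}$ the round metric $2|dz|/(1+|z|^2)$, put $\zeta=e^{2\pi i/3}$, and identify $\bP^1$ with $\Mbar_{0,4}$ through $z\mapsto[\bP^1,1,\zeta,\zeta^2,z]$. For $m\ge3$, let $Z_m=(\bP^1)^{\binom m3}$, with the maximum of the distances in the factors. A stable curve $p=[\Sigma,x_1,\ldots,x_m]\in\Mbar_{0,m}$ embeds in $Z_m$: the coordinate indexed by $j_1<j_2<j_3$ sends $y\in\Sigma$ to the stabilization of $[\Sigma,x_{j_1},x_{j_2},x_{j_3},y]$. The image is denoted $\cC_p$ and carries the restricted distance function.

We need these coordinates only when the three marked points lie on one irreducible component $S\subset\Sigma$. Let $\pi_S:\Sigma\to S$ be the retraction that collapses each connected component of $\Sigma\setminus S$ to the node where it is attached. The coordinate is then $\pi_S$ followed by the isomorphism $S\to\bP^1$ taking the three points to $1,\zeta,\zeta^2$.

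\begin{definition}
Let $L>0$. The \textbf{\emph{$L$-distance}} $\dist_L(f,f')$ between continuous maps $f:\cC_p\to X$ and $f':\cC_{p'}\to X$ is the Hausdorff distance between their graphs in $Z_m\times X$, for the metric $\max\{\dist_{Z_m},L^{-1}\dist_X\}$.
\end{definition}

\begin{definition}
An \textbf{\emph{$m$-decoration}} of $u=[\Sigma,x_1,\ldots,x_\ell,f]$ is an isomorphism $\varphi:\Sigma\to\cC_p$, for some $p\in\Mbar_{0,\ell+m}$, which takes $x_j$ to the $j$-th marked point for $j\le\ell$. In other words, it is a choice of $m$ further marked points that make the domain stable. Put $u^\varphi=f\circ\varphi^{-1}$. The \textbf{\emph{$1$-local Lipschitz constant}} of $u^\varphi$ is the supremum of $\dist(u^\varphi(x),u^\varphi(y))/\dist(x,y)$ over $x,y\in\cC_p$ with $0<\dist(x,y)\le1$. Finally, $V_{L,\delta}(u;\varphi)$ is the set of $v\in\Mbar_{0,\ell}(X,J;K)^{\le A}$ having an $m$-decoration $\psi$ with $\dist_L(u^\varphi,v^\psi)\le\delta$.
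\end{definition}

\subsection{Main result}

The following is \cite[Theorem 1.3]{swa}, with an explicit range for its absolute constant $c$. We prove it in \S\ref{last}.

\begin{theorem}\label{main}
There are constants $\lambda_0,\lambda,\sigma>0$, depending only on the bounds on the geometry of $X$, such that the following holds for all $K,\ell,A$ as above and every $c\ge5$. Put
\begin{align}
m=\lfloor c\cdot(\ell+A/\lambda^2)\rfloor,\qquad \log\Lambda=c\cdot(\ell+A/\lambda^2).
\end{align}
\begin{enumerate}[\normalfont(i)]
\item Every $u\in\Mbar_{0,\ell}(X,J;K)^{\le A}$ admits an $m$-decoration $\varphi$ for which the $1$-local Lipschitz constant of $u^\varphi$ is at most $\Lambda\lambda_0$.
\item Choose any such decoration $\varphi_u$ for each $u$, and let $0<\delta\le1$. Write $\nu(K,\lambda_0)$ for the least size of a $\lambda_0$-net in $K$. Then there is a set $I\subset\Mbar_{0,\ell}(X,J;K)^{\le A}$ with at most
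\begin{align}
N=\left(1+\sigma\delta^{-2k}\nu(K,\lambda_0)\right)^{(8\pi\Lambda^2\delta^{-2})^{\binom{m+\ell}3}}
\end{align}
elements such that every $u$ satisfies $\dist_{\lambda_0}(u^{\varphi_u},v^{\varphi_v})\le4\delta$ for some $v\in I$. Hence the sets $V_{\lambda_0,4\delta}(v;\varphi_v)$, $v\in I$, cover the moduli space.
\end{enumerate}
\end{theorem}

For part (i) we obtain more, namely a global Lipschitz bound which is polynomial in $A$ and independent of $\ell$.

\begin{theorem}\label{poly}
For any integer $m\ge3\lfloor A/\lambda^2\rfloor$, every $u\in\Mbar_{0,\ell}(X,J;K)^{\le A}$ admits an $m$-decoration $\varphi$ for which $u^\varphi$ has Lipschitz constant at most $(A/\lambda^2)^5\lambda_0$.
\end{theorem}

\begin{remark}
The proof of (i) in \cite{swa} selects well-separated bubble points, clusters them recursively into a tree, builds a family of curves for each tree, and treats thick parts, necks and ends separately. It relies on elliptic bootstrapping, the mean value and isoperimetric inequalities, and decay at the sharp exponential rate along long cylinders. None of these steps is needed here, and we do not construct the thick-thin decomposition of \cite[Theorem 4.2]{swa}.

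Instead, we choose discs greedily on each component, allowing them to overlap, and mark three points on each boundary circle. To bound the gradient at a point, we send that point to infinity. After rescaling, the map has small energy outside a controlled number of unit discs. A single estimate (Lemma \ref{schwarz}), which holds however these discs are placed, then gives the bound. The only estimates we quote are the Sobolev and Calder\'on--Zygmund inequalities in the plane.
\end{remark}

\begin{remark}
Apart from \cite{swa}, the closest earlier result is Groman's thick-thin decomposition \cite{groman}, whose gradient bound is exponential in the energy. Adding marked points to control the gradient is a standard device; see \cite[Lemma 10.7]{BEHWZ}. Yin \cite{yin} proved sharp gradient bounds on multiply connected neck regions for sequences of harmonic maps. Pointwise bounds by sums of standard bubbles, such as Proposition \ref{gradient}, are familiar for critical elliptic equations \cite{DHR}.

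Several ingredients are borrowed. The absorption in $L^{4/3}$ in Lemma \ref{schwarz} is the idea behind the small energy estimate of Sacks and Uhlenbeck \cite{SU}. The selection in Lemma \ref{discs} is a continuous form of the quorum clustering of Carmi, Dolev, Har-Peled, Katz and Segal \cite{quorum}. Marking three equally spaced points on a circle comes from \cite[\S5.1]{swa}. The deduction of (ii) is the counting argument of \cite[\S5.2 and Appendix B]{swa}, of a kind going back to \cite{KT}; we include it for completeness.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparation}

This section fixes conventions and proves the one estimate for $J$-holomorphic maps that we need.

\subsection{Notation}\label{notation}

Bounded geometry provides coordinate balls of a uniform size in which $J$, $g$ and $g^{-1}$ have uniformly bounded $C^3$ norms (see \cite[\S1 and \S A.1]{swa}). We use only the following part of this assumption. There are constants $\lambda_0>0$ and $b\ge1$ such that each $x\in X$ has a chart $\kappa:U\to\bR^{2k}$ onto the open unit ball, with $\kappa(x)=0$ and with $U$ containing the closed $\lambda_0$-ball about $x$, in which
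\begin{align}\label{geometry}
b^{-1}|d\kappa(\xi)|\le\lambda_0^{-1}|\xi|_g\le b\,|d\kappa(\xi)|\quad(\xi\in TU),\qquad\|\kappa_*J\|_{C^1}\le b.
\end{align}
Both theorems are unchanged if $g,A,\lambda,\lambda_0$ are replaced by $\lambda_0^{-2}g,\lambda_0^{-2}A,\lambda/\lambda_0,1$. \emph{We therefore assume from now on that $\lambda_0=1$.} The symbol $\lesssim$ denotes an inequality up to a factor depending only on $b$ and $k$.

We write $B(a,r)\subset\bC$ for the closed disc with centre $a$ and radius $r$. Derivatives and $L^p$ norms on $\bC$ refer to the flat metric. The energy of $f$ on $\Omega\subset\bC$ is $E(f,\Omega)=\frac12\int_\Omega|df|^2$. It is conformally invariant, and $E(f)$ denotes the total energy.

For smooth compactly supported $v:\bC\to\bC^k$, the Sobolev inequality \cite[Theorem 7.10]{GT} and the Calder\'on--Zygmund inequality \cite[Chapter III, \S1.3]{stein} state that
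\begin{align}\label{linear}
\|v\|_{4}\lesssim\|dv\|_{4/3},\qquad\|dv\|_{4/3}\lesssim\|\delbar v\|_{4/3},
\end{align}
where $\delbar=\partial/\partial\bar w$. They remain true for Lipschitz $v$ with $v=O(|w|^{-1})$ and $dv=O(|w|^{-2})$ as $w\to\infty$. To see this, cut $v$ off on $R\le|w|\le2R$, mollify, and let $R\to\infty$; the term containing the derivative of the cutoff has $L^{4/3}$ norm $O(R^{-1/2})$.

\subsection{An \emph{a priori} estimate}

If a holomorphic function is bounded outside finitely many unit discs, Cauchy's formula bounds its derivative at infinity, wherever the discs lie. The next lemma is the analogue for $J$-holomorphic maps of small energy.

\begin{lemma}[Derivative at infinity]\label{schwarz}
There is a constant $q=q(b,k)>0$ for which the following holds. Let $f:\bP^1\to X$ be $J$-holomorphic and let $W\subset\bC$ be a union of $n\ge1$ closed unit discs. If $E(f,\bC\setminus W)\le q$, then
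\begin{align}\label{schwarz-est}
\lim_{w\to\infty}|w|^2|df(w)|\lesssim n^{3/2}.
\end{align}
\end{lemma}

\begin{proof}
The limit is the norm of $df$ at $\infty$ in the coordinate $1/w$. We bound it in three steps.

\medskip\noindent\emph{\underline{Step 1}} (Cutting off in the target) Let $\kappa:U\to\bR^{2k}$ be the chart centred at $f(\infty)$ and put $J_0=(\kappa_*J)(0)$. Choose a complex linear isomorphism $T:(\bR^{2k},J_0)\to\bC^k$ which is an isometry for the Hermitian norm $(|y|^2+|J_0y|^2)^{1/2}$. Then $\|T\|,\|T^{-1}\|\lesssim1$. Fix a smooth function $\beta$ with compact support in the open unit ball and with $\beta(y)=1$ for $|y|\le\frac12$. On $U$, set
\[
F=\beta(\kappa)\cdot T\kappa,\qquad h=\min\{2|\kappa|,1\},
\]
and extend these to $X$ by $F=0$ and $h=1$. Both vanish at $f(\infty)$, and $|F|$, $|dF|$ and the Lipschitz constant of $h$ are all $\lesssim1$. For every $\xi\in TX$ we have
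\begin{align}\label{target}
|dF(J\xi)-i\,dF(\xi)|\lesssim h|\xi|,\qquad|\xi|\lesssim|dF(\xi)|+h|\xi|.
\end{align}
Indeed, where $h<1$ we have $F=T\kappa$, so that $dF(J\xi)-i\,dF(\xi)=T(\kappa_*J-J_0)\,d\kappa(\xi)$, and both inequalities follow from \eqref{geometry}. Where $h=1$, the second is trivial and the first holds because $dF$ and $J$ are bounded.

\medskip\noindent\emph{\underline{Step 2}} (Absorption) Let $\chi=\min\{\dist(\cdot,W),1\}$ on $\bC$, and let $W'$ be the union of the $n$ concentric discs of radius $2$. Then $|d\chi|\le\one_{W'}$ almost everywhere, and $W'$ has area at most $4\pi n$. Define
\[
v=\chi\cdot(F\circ f),\qquad\psi=\chi\cdot(h\circ f),\qquad G=\psi|df|+\one_{W'}.
\]
Since $f$ is $J$-holomorphic, the first inequality in \eqref{target} gives $|\delbar(F\circ f)|\lesssim(h\circ f)|df|$. Together with the second inequality and the product rule, this shows that almost everywhere
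\begin{align}\label{pointwise}
|\delbar v|\lesssim G,\qquad\chi|df|\lesssim|dv|+G,\qquad|d\psi|\lesssim\chi|df|+G.
\end{align}
As $f$ is smooth at $\infty$, the Lipschitz functions $v,\psi$ are $O(|w|^{-1})$, and $df,dv,d\psi$ are $O(|w|^{-2})$. Hence \eqref{linear} applies to $v$ and $\psi$, and the quantity
\[
Q=\|\chi\,df\|_{4/3}+\|\psi\|_4
\]
is finite. The Calder\'on--Zygmund inequality and the first two bounds in \eqref{pointwise} give $\|\chi\,df\|_{4/3}\lesssim\|G\|_{4/3}$. The Sobolev inequality and the third bound then give $\|\psi\|_4\lesssim\|G\|_{4/3}$. Since $\psi$ vanishes on $W$, H\"older's inequality yields
\begin{align}
Q\lesssim\|G\|_{4/3}\le\|\psi\|_4\|df\|_{L^2(\bC\setminus W)}+(4\pi n)^{3/4}\le\sqrt{2q}\,Q+(4\pi n)^{3/4}.
\end{align}
Fix $q=q(b,k)$ so small that the first term on the right is absorbed into the left side. Then $Q\lesssim n^{3/4}$.

\medskip\noindent\emph{\underline{Step 3}} (Cauchy's formula) Since $h(f(\infty))=0$, the first inequality in \eqref{target} shows that the differential of $F\circ f$ at $\infty$ is complex linear. Thus $F(f(w))=\alpha/w+O(|w|^{-2})$ for some $\alpha\in\bC^k$. By the second inequality, the limit in \eqref{schwarz-est} is $\lesssim|\alpha|$. Stokes' theorem gives
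\begin{align}
\pi\alpha=\lim_{R\to\infty}\frac1{2i}\oint_{|w|=R}\chi v\,dw=\lim_{R\to\infty}\int_{B(0,R)}\delbar(\chi v).
\end{align}
By \eqref{pointwise} and $|v|\lesssim1$, we have $|\delbar(\chi v)|\lesssim\psi\cdot\chi|df|+\one_{W'}$. H\"older's inequality now gives $|\alpha|\lesssim Q^2+n\lesssim n^{3/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for a single sphere}\label{sphere}

Throughout this section, $f:\bP^1\to X$ is a $J$-holomorphic map and $q$ is the constant of Lemma \ref{schwarz}. Our goal is to control $f$ by at most $E(f)/q$ M\"obius transformations.

\subsection{Selection of discs}

\begin{lemma}\label{discs}
There are discs $D_j=B(a_j,r_j)$ of positive radii, $1\le j\le n$, with $0\le n\le E(f)/q$, such that
\begin{align}\label{light}
E\Big(f,\;B(a,r)\setminus\bigcup_{j:\,r_j\le r}D_j\Big)<q\qquad\text{for all }a\in\bC\text{ and }r>0.
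\end{align}
\end{lemma}

\begin{proof}
Suppose that $D_1,\ldots,D_{j-1}$ have been chosen. Call a disc $D$ \emph{heavy at stage $j$} if
\[
E\big(f,D\setminus(D_1\cup\cdots\cup D_{j-1})\big)\ge q.
\]
If no disc is heavy, stop. Otherwise, let $D_j$ be a heavy disc of least radius. Such a disc exists and has positive radius: for $D=B(a,r)$, the energy above is continuous in $(a,r)$, vanishes when $r=0$, and tends to $0$ as $a\to\infty$ with $r$ bounded. The sets $D_j\setminus(D_1\cup\cdots\cup D_{j-1})$ are disjoint and each carries energy at least $q$, so the process stops with $n\le E(f)/q$ discs.

Given $B(a,r)$, let $j$ be the first index with $r_j>r$, or $j=n+1$ if there is none. Then $B(a,r)$ is not heavy at stage $j$, and $D_1,\ldots,D_{j-1}$ all have radius at most $r$. This proves \eqref{light}.
\end{proof}

Fix such discs and define
\begin{align}
\phi_j(z)=\frac{z-a_j}{r_j},\qquad\rho_j(z)=\frac{2r_j}{r_j^2+|z-a_j|^2}.
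\end{align}
Thus $\rho_j|dz|$ is the pullback of the round metric by $\phi_j:\bP^1\to\bP^1$.

\subsection{Gradient bound}

\begin{proposition}\label{gradient}
For all $z\in\bC$, we have
\begin{align}
|df(z)|\lesssim n^{3/2}\sum_{j=1}^n\rho_j(z).
\end{align}
In particular, $n\ge1$ unless $f$ is constant.
\end{proposition}

\begin{proof}
Fix $z_0\in\bC$, and let $R>0$ satisfy $R\rho_j(z_0)\le\frac25$ for all $j$. It suffices to show that
\begin{align}\label{claim}
R\,|df(z_0)|\lesssim(n+1)^{3/2}.
\end{align}
Indeed, we can then take $R=\frac25\big(\sum_j\rho_j(z_0)\big)^{-1}$ if $n\ge1$, and let $R\to\infty$ if $n=0$.

Passing to the coordinate $(z-z_0)/R$ preserves \eqref{light} and multiplies both $|df|$ and $\rho_j$ by $R$. We may therefore assume that $z_0=0$ and $R=1$, so that $5r_j\le r_j^2+|a_j|^2$ for all $j$. If $r_j\le1$, it follows that $|a_j|^2\ge4r_j\ge4r_j^2$. Every $z\in D_j$ then satisfies $|z|\ge\frac12|a_j|$, and hence
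\[
\left|\frac1z-\frac1{a_j}\right|\le\frac{2r_j}{|a_j|^2}\le\frac12.
\]
Let $W$ be the union of $B(0,1)$ and the discs $B(1/a_j,1)$ with $r_j\le1$. We have just seen that if $w\in\bC\setminus W$, then $1/w$ lies in $B(0,1)\setminus\bigcup_{r_j\le1}D_j$. By \eqref{light}, the map $w\mapsto f(1/w)$ has energy less than $q$ outside $W$. Lemma \ref{schwarz}, applied to this map, gives \eqref{claim}.
\end{proof}

\subsection{Lipschitz bound}

To integrate the gradient bound, we need a path that is short in $n$ round metrics at once.

\begin{lemma}\label{arc}
Let $\phi_1,\ldots,\phi_n$ be any $n\ge1$ M\"obius transformations. Any two distinct points $x,y\in\bP^1$ are joined by a circular arc $\gamma$ such that, in the round metric,
\begin{align}
\length(\phi_j\circ\gamma)\le\tfrac\pi2\,n^2\dist(\phi_j(x),\phi_j(y))\qquad(1\le j\le n).
\end{align}
\end{lemma}

\begin{proof}
Precomposing all the $\phi_j$ with one M\"obius transformation, we may assume that $x=0$ and $y=\infty$. Postcomposing each with a rotation of the sphere, we may assume that $\phi_j(z)=(z-z_j)/t_j$ with $z_j\in\bC$ and $t_j>0$.

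There are at most $n$ nonzero points $z_j$, so some ray $\gamma$ from $0$ to $\infty$ makes an angle $\theta_j\in[\pi/n,\pi]$ with each of them. For $z\in\gamma$ and $s=|z|$, the law of cosines and $\sin(\theta_j/2)\ge1/n$ give
\[
|z-z_j|^2=(s+|z_j|)^2\sin^2\tfrac{\theta_j}2+(s-|z_j|)^2\cos^2\tfrac{\theta_j}2\ge\frac{s^2+|z_j|^2}{n^2}.
\]
The resulting bound also holds when $z_j=0$. Therefore
\[
\length(\phi_j\circ\gamma)=\int_\gamma\frac{2t_j\,|dz|}{t_j^2+|z-z_j|^2}
\le n^2\int_0^\infty\frac{2t_j\,ds}{t_j^2+|z_j|^2+s^2}
=\frac\pi2\,n^2\cdot\frac{2t_j}{\sqrt{t_j^2+|z_j|^2}}.
\]
The last fraction is the chordal distance between $\phi_j(0)$ and $\phi_j(\infty)$, which is at most their round distance.
\end{proof}

\begin{corollary}\label{lipschitz}
There is a constant $C=C(b,k)\ge1$ such that, if $f$ is non-constant, then
\begin{align}
\dist(f(x),f(y))\le Cn^5\max_{1\le j\le n}\dist(\phi_j(x),\phi_j(y))\qquad\text{for all }x,y\in\bP^1.
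\end{align}
\end{corollary}

\begin{proof}
Assume $x\ne y$ and let $\gamma$ be the arc of Lemma \ref{arc}. By Proposition \ref{gradient},
\[
\length(f\circ\gamma)\lesssim n^{3/2}\sum_{j=1}^n\length(\phi_j\circ\gamma)\lesssim n^{9/2}\max_j\dist(\phi_j(x),\phi_j(y)).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{last}

Recall that $\lambda_0=1$. With $q$ from Lemma \ref{schwarz} and $C$ from Corollary \ref{lipschitz}, we take
\[
\lambda=\sqrt{q/C},\qquad\sigma=(b\sqrt{2k}+1)^{2k}.
\]

\subsection{Proof of Theorems \ref{poly} and \ref{main}(i)}

Let $u=[\Sigma,x_1,\ldots,x_\ell,f]\in\Mbar_{0,\ell}(X,J;K)^{\le A}$ and $m\ge3\lfloor A/\lambda^2\rfloor$. Below, $S$ ranges over the irreducible components of $\Sigma$ on which $f$ is non-constant. Identify each $S$ with $\bP^1$ in any way and apply \S\ref{sphere} to $f|_S$. This gives isomorphisms $\phi_{S,j}:S\to\bP^1$ for $1\le j\le n_S$, where $1\le n_S\le E(f|_S)/q$. Their total number $n=\sum_Sn_S$ satisfies
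\begin{align}\label{count}
n\le Cn\le A/\lambda^2.
\end{align}

For each pair $(S,j)$, add the three marked points
\[
\phi_{S,j}^{-1}(1),\qquad\phi_{S,j}^{-1}(\zeta),\qquad\phi_{S,j}^{-1}(\zeta^2),
\]
in this order. Multiplying $\phi_{S,j}$ by a unit complex number does not affect Corollary \ref{lipschitz}, so we can arrange that the new points are distinct from each other, from the nodes and from $x_1,\ldots,x_\ell$. By \eqref{count} we have $3n\le m$. Add $m-3n$ further distinct smooth marked points arbitrarily. Every non-constant component now has at least three special points, and the constant ones already did because $u$ is stable. We have thus defined an $m$-decoration $\varphi$ of $u$.

By \S\ref{setup}, each $\phi_{S,j}\circ\pi_S$ is a coordinate of $\varphi:\Sigma\to Z_{\ell+m}$. For $x,y\in\Sigma$, Corollary \ref{lipschitz} therefore gives
\[
\dist\big(f(\pi_S(x)),f(\pi_S(y))\big)\le Cn_S^5\dist(\varphi(x),\varphi(y)).
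\]
Since $\Sigma$ has genus $0$, the chain of components leading from $x$ to $y$ enters each $S$ that it contains at $\pi_S(x)$ and leaves it at $\pi_S(y)$. On the other components of the chain, $f$ is constant. The triangle inequality and \eqref{count} now give
\begin{align}
\dist(f(x),f(y))\le\sum_SCn_S^5\cdot\dist(\varphi(x),\varphi(y))\le(A/\lambda^2)^5\dist(\varphi(x),\varphi(y)).
\end{align}
This proves Theorem \ref{poly}. For $c\ge5$, the numbers in Theorem \ref{main} satisfy $m\ge3\lfloor A/\lambda^2\rfloor$ and $\Lambda\ge e^{5A/\lambda^2}\ge(A/\lambda^2)^5$, so Theorem \ref{main}(i) follows.\qed

\subsection{Proof of Theorem \ref{main}(ii)}

We may assume that the moduli space is non-empty. Then $\ell+m\ge3$ by part (i), so $\log\Lambda\ge\max\{\ell,m\}\ge1$ and $\varepsilon:=\delta/\Lambda\le\frac12$.

We first cover $Z_{\ell+m}$ and $K$ by small sets. Take a maximal $\varepsilon$-separated subset of $\bP^1$. The open caps of radius $\varepsilon/2$ about its points are disjoint and have area $4\pi\sin^2(\varepsilon/4)$, so it has at most $\sin^{-2}(\varepsilon/4)\le25\varepsilon^{-2}\le8\pi\varepsilon^{-2}$ points. The caps of radius $\varepsilon$ about these points cover $\bP^1$. Their products form a cover $\cB$ of $Z_{\ell+m}$ by sets of diameter at most $2\varepsilon\le1$, with
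\begin{align}
|\cB|\le(8\pi\Lambda^2\delta^{-2})^{\binom{m+\ell}3}.
\end{align}
Next, $K$ is covered by $\nu(K,\lambda_0)$ of the charts of \S\ref{notation}. Divide $[-1,1]^{2k}$ into $\lceil b\sqrt{2k}/\delta\rceil^{2k}$ equal cubes. Each meets the unit ball in a convex set of Euclidean diameter at most $2\delta/b$. By \eqref{geometry}, the preimages of these sets in the charts form a cover $\cY$ of $K$ by sets of diameter at most $2\delta$, with
\begin{align}
|\cY|\le\sigma\delta^{-2k}\nu(K,\lambda_0).
\end{align}

Abbreviate $u^{\varphi_u}$ to $f_u:\cC_u\to K$. To each $u$ assign a function $H_u:\cB\to\cY\sqcup\{*\}$ as follows. If $B\in\cB$ misses $\cC_u$, put $H_u(B)=*$. Otherwise, let $H_u(B)$ be any member of $\cY$ that meets $f_u(B\cap\cC_u)$. Let $I$ contain one stable map for each function that occurs. Then $|I|\le(1+|\cY|)^{|\cB|}\le N$.

Given $u$, take $v\in I$ with $H_v=H_u$. Let $x\in\cC_u$ and choose $B\in\cB$ containing $x$. There are points $x'\in B\cap\cC_u$ and $y\in B\cap\cC_v$ such that $f_u(x')$ and $f_v(y)$ both lie in $H_u(B)$. Hence $\dist(x,y)\le2\varepsilon\le4\delta$. Since $\dist(x,x')\le2\varepsilon\le1$, the $1$-local Lipschitz bound also gives
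\[
\dist(f_u(x),f_v(y))\le\dist(f_u(x),f_u(x'))+2\delta\le2\Lambda\varepsilon+2\delta=4\delta.
\]
The same holds with $u$ and $v$ exchanged, so $\dist_{\lambda_0}(f_u,f_v)\le4\delta$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BEHWZ03}

\bibitem[BEHWZ03]{BEHWZ}
F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem[CDHKS05]{quorum}
P.~Carmi, S.~Dolev, S.~Har-Peled, M.~J. Katz, and M.~Segal, \emph{Geographic quorum system approximations}, Algorithmica \textbf{41} (2005), no.~4, 233--244.

\bibitem[DHR04]{DHR}
O.~Druet, E.~Hebey, and F.~Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Mathematical Notes, vol.~45, Princeton University Press, 2004.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

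\bibitem[Gro85]{gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), no.~2, 307--347.

\bibitem[Gro13]{groman}
Y.~Groman, \emph{A thick-thin decomposition of $J$-holomorphic curves}, arXiv:1311.7564 (2013).

\bibitem[KT59]{KT}
A.~N. Kolmogorov and V.~M. Tikhomirov, \emph{$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.

\bibitem[MS12]{McSa}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second ed., Colloquium Publications, vol.~52, American Mathematical Society, 2012.

\bibitem[Ste70]{stein}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[SU81]{SU}
J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. (2) \textbf{113} (1981), no.~1, 1--24.

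\bibitem[Swa21]{swa}
M.~Swaminathan, \emph{Quantitative Gromov compactness}, arXiv:2104.11771 (2021).

\bibitem[Yin20]{yin}
H.~Yin, \emph{Generalized neck analysis of harmonic maps from surfaces}, arXiv:2006.11961 (2020).

\end{thebibliography}
\end{document}
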